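\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Sharp bounds for barrier payoffs of a martingale\\ with given $n$ marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact range of the expected payoff of a knock-out claim over all martingales whose laws at $n$ dates are given. The marginals are arbitrary. The barriers may be single or double, and may be watched continuously or at the dates. The payoff may be any continuous function of linear growth with finitely many convex and concave pieces. An extremal martingale is built date by date, by pulling a string taut in a corridor whose width is the calendar spread. For fixed, continuously watched barriers, $k$ changes of convexity require $k$ real parameters per date, and a call or a put requires at most one. For discrete monitoring we obtain sharp Fr\'echet--Hoeffding bounds for martingales. The bounds are also the optimal hedging costs in a pathwise inequality that extends the one of Henry-Labord\`ere, Ob\l\'oj, Spoida and Touzi. The main tool is an oscillation theorem of Sturm type for the Lagrange multipliers. It replaces the monotonicity on which earlier multi-marginal solutions depend.
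\end{abstract}

\section{Introduction}

\subsection*{Probabilistic perspective}

What do the one-dimensional laws of a martingale $X$ say about the levels it visits? For one marginal the answer is classical. Blackwell and Dubins \cite{BD} and Az\'ema and Yor \cite{AY} found the largest law of the maximum $X^*_T$. Perkins \cite{Pe} found the smallest one for continuous paths, and Rogers \cite{Ro} described all joint laws of $(X_T,X_T^*)$. Brown, Hobson and Rogers \cite{BHR1} added an intermediate law to the first problem, and Hobson and Pedersen \cite{HP} added an initial law to the second.

For $n$ marginals, Henry-Labord\`ere, Ob\l\'oj, Spoida and Touzi \cite{HOST} bounded $\PP(X_T^*\ge m)$ by a minimum over $n$ strikes. The embedding of Ob\l\'oj and Spoida \cite{OS} attains this bound when the marginals satisfy their Assumption~$\circledast$. K\"allblad, Tan and Touzi \cite{KTT} passed to a continuum of dates. Beiglb\"ock, Cox and Huesmann \cite{BCH} proved that the classical optimal embeddings have multi-marginal versions for arbitrary marginals; see also \cite{COT} for Root's embedding.

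These solutions are monotone in the following sense. When two paths stand at the same point and only one of them can move on, a fixed rule decides which. For instance, the path with the smaller past maximum moves. Many basic problems have no such rule. Two of them are to find the range of
\begin{equation}\label{two}
\E\big[(X_T-K)^+;\,X_T^*<m\big]
\qquad\text{and of}\qquad
\PP(X_{t_1}<m_1,\dots,X_{t_n}<m_n).
\end{equation}
In the first, a path that has not reached $m$ gains by moving near $K$ and loses by moving near $m$. The place where this preference changes is unknown, and it involves both earlier and later marginals. The second is the martingale version of the Fr\'echet--Hoeffding problem. To our knowledge, neither had been solved for general $n$.

We solve both, as cases of Theorem~\ref{main}. At each date we select a part of the marginal, made of a few intervals of quantiles. The paths that have not been knocked out are then steered towards that part by an explicit taut string construction. The theorem states that a model of this kind is extremal, and it bounds the number of intervals. For the first problem in \eqref{two} the selected part is a tail, so the sharp bound is an optimization over $n$ numbers.

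The reason is an oscillation property. At each date there is a Lagrange multiplier that gives the value of survival as a function of the position. Survivors should move where it is convex and rest where it is concave. Going backwards in time, the optimization cannot create new changes of convexity. To use this fact one must deal with degeneracy, since the multiplier is typically affine on large sets and there says nothing about the model. We remove the degeneracy by tilting the constraints slightly.

\subsection*{Mathematical finance motivation}

Call prices at $n$ maturities fix $n$ marginals of the discounted price. Following Hobson \cite{Ho}, one asks which prices of an exotic option are compatible with them, and how to hedge it without a model. With one maturity, Brown, Hobson and Rogers \cite{BHR2} answered this for single barrier calls and puts. Cox and Ob\l\'oj \cite{CO1,CO2} did so for double no-touch and double touch options. With $n$ maturities, the formula of \cite{HOST} covers the upper bound for increasing functions of a continuously watched maximum. Reverse knock-outs, such as the up-and-out call, and discretely watched barriers lie outside that theory. We give both bounds for them, with no condition on the call prices beyond convex order.

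Several of our tools are known. Reading an embedding from potential functions goes back to Chacon and Walsh \cite{CW}. Splitting each marginal into two populations is the method of Hobson and Neuberger \cite{HN} for American options; see Spoida \cite{Sp} for barrier options. The two extreme cases of our string, without barriers, are the shadow of Beiglb\"ock and Juillet \cite{BJ} and its complement, whose potentials were found in \cite{BHN}. For Bermudan options, convex envelopes and shadows are used by Hobson and Norgilas \cite{HNo} and, with many dates, by Misirpashayev \cite{Mi}. Cox and Kinsley \cite{CK} obtain properties of optimal embeddings from discrete linear programs. Our count of sign changes is a form of the classical argument for oscillation matrices \cite{GK}.

\subsection*{Organization of the paper}

Section~\ref{sec2} states the problem and defines the taut string step. Section~\ref{sec3} contains the results, beginning with a pathwise inequality. Section~\ref{sec4} proves them from a proposition on finitely supported marginals. That proposition is the core of the paper and is proved in Section~\ref{sec5}. Section~\ref{sec6} returns to the classical cases and states what is left open. Two lemmas are proved in the Appendix.

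\section{Robust bounds for barrier options}\label{sec2}

\subsection{Marginals and models}

For a finite measure $\nu$ on $\R$ with finite first moment, write $\nu(\varphi)=\int\varphi\,d\nu$ and
\[
c_\nu(x)=\int(y-x)^+\,\nu(dy),
\]
so that $c_\nu''=\nu$ in the sense of distributions. We write $\nu\preceq\nu'$ if the two measures have the same mass and mean and $c_\nu\le c_{\nu'}$.

Fix dates $0=t_0<\dots<t_n=T$ and probability measures $\mu_0=\delta_{x_0}\preceq\mu_1\preceq\dots\preceq\mu_n$. The calendar spread
\[
q_i=c_{\mu_i}-c_{\mu_{i-1}}
\]
is continuous and nonnegative, and it vanishes at $\pm\infty$. A \emph{calibrated model} is a continuous martingale $X$, on some filtered probability space, with $X_{t_i}\sim\mu_i$ for all $i$.

We use two standard facts. First, if $\nu\preceq\nu'$, there is a one-step martingale from $\nu$ to $\nu'$ \cite{St}. Second, a martingale with finitely many steps can be interpolated by a continuous one. To see this, write each step as a function of the past and of a new Brownian increment, and take conditional expectations.

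\subsection{Barrier payoffs}

Let $I_1,\dots,I_n$ and $J_1,\dots,J_n$ be nonempty open intervals, possibly unbounded. We assume that $x_0\in I_1$, that $J_i\subset I_i\cap I_{i+1}$ for $i<n$, and that $J_n\subset I_n$. The path must stay in $I_i$ during the $i$th period and must be in $J_i$ at its end. Thus $A_0$ is the set of all paths, and
\[
A_i=A_{i-1}\cap\{X_t\in I_i\text{ for all }t\in[t_{i-1},t_i]\}\cap\{X_{t_i}\in J_i\}.
\]
Continuous monitoring of fixed barriers is the case $I_i=J_i=I$ for all $i$. Discrete monitoring is the case $I_i=\R$. Window and step barriers are also included.

Let $f$ be continuous and of at most linear growth. The payoff and its bounds are
\[
\xi=f(X_T)\one_{A_n},\qquad \overline P=\sup\E[\xi],\qquad \underline P=\inf\E[\xi],
\]
where $X$ runs over all calibrated models. The corresponding knock-in option has price $\mu_n(f)-\E[\xi]$, so it needs no separate treatment. Put $F=f\one_{J_n}$.

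\begin{assumptionA}
There are alternating signs $\sigma_l=(-1)^l\sigma_0$, with $\sigma_0=\pm1$, and points
\[
\inf I_n=y_0<y_1<\dots<y_k<y_{k+1}=\sup I_n
\]
such that $\sigma_lF$ is convex on $[y_l,y_{l+1}]\cap\R$ for $l=0,\dots,k$.
\end{assumptionA}

The intervals here are closed, so a jump of $F$ at a barrier counts. For example, let $I_n=J_n=(-\infty,m)$ and $f(x)=(x-K)^+$ with $K<m$. Then $F$ is convex on $(-\infty,K]$ and concave on $[K,m]$, so $k=1$ and $\sigma_0=1$. Every piecewise linear $f$ satisfies the assumption.

Let $p_i\in\{0,1,2\}$ be the number of finite endpoints of $J_i$. Define $k_n=k$ and, for $i<n$,
\begin{equation}\label{ki}
k_i=\begin{cases}k_{i+1}&\text{if }I_i=J_i=I_{i+1},\\ k_{i+1}+2p_i&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The surviving mass}

On $A_{i-1}$, let $\rho_i$ be the first time after $t_{i-1}$ at which the path leaves $I_i$, capped at $t_i$. Off $A_{i-1}$, put $\rho_i=t_{i-1}$. We describe a model by the measures $\beta_i=\PP(A_{i-1},\,X_{\rho_i}\in\cdot)$.

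The proofs need a general initial law $\mu_0$, so we allow one in the next definition. Put $J_0=I_1$ and $\alpha_0=\mu_0|_{J_0}$. A \emph{flow} is a sequence of finite measures $\beta_1,\dots,\beta_n$ with finite first moments such that, with
\[
\alpha_i=\beta_i|_{J_i},\qquad \ell_i=c_{\beta_i}-c_{\alpha_{i-1}},
\]
we have
\begin{equation}\label{flow}
0\le\ell_i\le q_i,\qquad \ell_i=0\text{ off }I_i,\qquad \beta_i\le\mu_i\text{ on }I_i.
\end{equation}
The \emph{value} of the flow is $\alpha_n(f)=\beta_n(F)$. The function $\ell_i$ is the part of the calendar spread that is produced by the surviving paths.

\begin{lemma}\label{lemflow}
Every calibrated model defines a flow with value $\E[\xi]$. Every flow for $\mu_0=\delta_{x_0},\mu_1,\dots,\mu_n$ arises in this way.
\end{lemma}

\subsection{The taut string step}

\begin{lemma}\label{lemstring}
Let $\alpha\le\mu_{i-1}$ be carried by $I_i$, and let $0\le\kappa\le\mu_i$. There is a unique continuous function $\ell$ with $0\le\ell\le q_i$ and $\ell=0$ off $I_i$ such that
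\begin{equation}\label{string}
s=c_\alpha+\ell-c_\kappa\quad\text{is}\quad
\begin{cases}\text{locally convex on }\{\ell>0\},\\ \text{locally concave on }I_i\cap\{\ell<q_i\}.\end{cases}
\end{equation}
Moreover, $c_\alpha+\ell=c_\beta$ for a measure $\beta$ with $\beta\le\mu_i$ on $I_i$.
\end{lemma}

We write $\beta=\mathsf T_i(\alpha,\kappa)$. The graph of $s$ is a string pulled taut between the walls $c_\alpha-c_\kappa$ and $c_\alpha-c_\kappa+q_i$, and pinned to the lower wall at the barriers. It is straight wherever it touches neither wall, and there $\beta=\kappa$. In terms of measures, \eqref{string} reads
\begin{equation}\label{stringm}
\beta\ge\kappa\ \text{ on }\{\ell>0\},\qquad \beta\le\kappa\ \text{ on }I_i\cap\{\ell<q_i\}.
\end{equation}
Both lemmas are proved in the Appendix.

\section{Main results}\label{sec3}

\subsection{A trajectorial inequality}

Let $V_i,U_i$, $1\le i\le n$, be convex Lipschitz functions such that $W_i=V_i-U_i$ vanishes at the finite endpoints of $I_i$. Put $W_{n+1}=f$ and
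\[
D_i=W_{i+1}\one_{J_i},\qquad \lambda_i=(D_i-W_i)^+\one_{I_i}.
\]
Primes denote right derivatives.

\begin{proposition}\label{pathwise}
For every continuous path $X$ with $X_0=x_0$,
\begin{equation}\label{ineq}
\begin{aligned}
\xi\le{}& W_1(x_0)+\sum_{i=1}^n\big[\lambda_i(X_{t_i})+V_i(X_{t_i})-V_i(X_{t_{i-1}})\big]\\
&-\sum_{i=1}^n\big[U_i'(X_{t_{i-1}})(X_{\rho_i}-X_{t_{i-1}})+V_i'(X_{\rho_i})(X_{t_i}-X_{\rho_i})\big].
\end{aligned}
\end{equation}
\end{proposition}

The first line of \eqref{ineq} is a static position. It consists of cash, the European payoffs $\lambda_i$, and calendar spreads on the convex payoffs $V_i$. The second line is the gain from trading the asset, with rebalancing only at the dates and at knock-out. The cost of this superhedge is
\[
\Gamma(V,U)=W_1(x_0)+\sum_{i=1}^n\big[\mu_i(\lambda_i)+(\mu_i-\mu_{i-1})(V_i)\big].
\]

\subsection{Sharp bounds and robust superhedging}

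Let $\mathcal U$ be the compact set of arrays $u=(u_{i,l})$ with
\[
0=u_{i,0}\le u_{i,1}\le\dots\le u_{i,k_i}\le u_{i,k_i+1}=1,\qquad i=1,\dots,n.
\]
Let $\kappa_i^u\le\mu_i$ be the image, under the quantile function of $\mu_i$, of Lebesgue measure on
\[
\bigcup\big\{(u_{i,l},u_{i,l+1}):\ 0\le l\le k_i,\ \sigma_l=-1\big\}.
\]
Starting from $\alpha_0^u=\alpha_0$, define
\begin{equation}\label{rec}
\beta_i^u=\mathsf T_i(\alpha_{i-1}^u,\kappa_i^u),\qquad \alpha_i^u=\beta_i^u|_{J_i}.
\end{equation}
By Lemma~\ref{lemstring} this is a flow. Let $\tilde\alpha_i^u$ be defined in the same way, with $\mu_i-\kappa_i^u$ in place of $\kappa_i^u$.

\begin{theorem}\label{main}
Let $\mu_1,\dots,\mu_n$ be any marginals in convex order with mean $x_0$, and let Assumption~A hold. Then
\[
\overline P=\max_{u\in\mathcal U}\alpha_n^u(f),\qquad
\underline P=\min_{u\in\mathcal U}\tilde\alpha_n^u(f).
\]
Every number in $[\underline P,\overline P]$ is the price of $\xi$ in some calibrated model.
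\end{theorem}

The family \eqref{rec} depends on the payoff only through $k$ and $\sigma_0$. For fixed barriers watched continuously, $k_i=k$ at every date, however many dates there are.

\begin{theorem}\label{hedge}
For every continuous $f$ of at most linear growth, $\overline P=\inf\Gamma(V,U)$, where the infimum is over all $(V,U)$ allowed in Proposition~\ref{pathwise}.
\end{theorem}

Applying this to $-f$ gives subhedges for $\underline P$. The string also indicates the form of the hedge. For any flow, summation by parts gives
\[
\alpha_n(f)=W_1(x_0)+\sum_{i=1}^n\Big[\beta_i(D_i-W_i)+\int\ell_i\,dW_i''\Big].
\]
Hence a flow and a hedge are both optimal if, for each $i$, the following hold:
\begin{itemize}
\item $V_i''$ is carried by $\{\ell_i=q_i\}$, and $U_i''$ is carried by $\{\ell_i=0\}$;
\item in $I_i$, we have $\beta_i=\mu_i$ on $\{D_i>W_i\}$ and $\beta_i=0$ on $\{D_i<W_i\}$.
\end{itemize}
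Such a $W_i$ is affine wherever the string touches neither wall.

\subsection{Consequences}

\begin{corollary}[Calls and puts]\label{corcall}
For a continuously watched single or double knock-out call or put, each bound is an optimum over at most one parameter per date. For the up-and-out call with $K<m$, the upper bound is a maximum over $u\in[0,1]^n$ in which the $i$th target measure is the upper tail of $\mu_i$ of mass $1-u_i$. The lower bound is the corresponding minimum over lower tails.
\end{corollary}

\begin{corollary}[Fr\'echet--Hoeffding bounds for martingales]\label{corfrechet}
Over all discrete-time martingales $(Y_1,\dots,Y_n)$ with $Y_i\sim\mu_i$, the range of
\[
\PP(Y_1<m_1,\dots,Y_n<m_n)
\]
is the interval of Theorem~\ref{main} with $I_i=\R$, $J_i=(-\infty,m_i)$, $f=1$, $\sigma_0=-1$ and $k_i=2(n-i)+1$. Each endpoint is an optimum over $(n-1)^2$ parameters.
\end{corollary}

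With $m_1=\dots=m_n=m$, this gives the sharp upper and lower bounds on the tail of the maximum of a discrete-time martingale.

\begin{corollary}[Jumps]\label{corjump}
Let $f\ge0$, and let the option be knocked out when the path first takes a value outside a fixed open interval $I\ni x_0$. Over c\`adl\`ag martingales with the given marginals, the highest price is $\overline P$ for $I_i=\R$, $J_i=I$. The lowest price is $\underline P$ for $I_i=J_i=I$.
\end{corollary}

\section{Proofs of the main results}\label{sec4}

\subsection{Proof of Proposition~\ref{pathwise}}

On $A_{i-1}$, either $X_{\rho_i}\in I_i$ and $\rho_i=t_i$, or $X_{\rho_i}$ is an endpoint of $I_i$, where $D_i=W_i=0$. In both cases
\[
\one_{A_i}W_{i+1}(X_{t_i})=D_i(X_{\rho_i})\le W_i(X_{\rho_i})+\lambda_i(X_{t_i}).
\]
Off $A_{i-1}$ we have $\rho_i=t_{i-1}$. So on every path
\[
\one_{A_i}W_{i+1}(X_{t_i})-\one_{A_{i-1}}W_i(X_{t_{i-1}})
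\le\lambda_i(X_{t_i})+W_i(X_{\rho_i})-W_i(X_{t_{i-1}}).
\]
By convexity,
\begin{align*}
V_i(X_{\rho_i})&\le V_i(X_{t_i})-V_i'(X_{\rho_i})(X_{t_i}-X_{\rho_i}),\\
U_i(X_{\rho_i})&\ge U_i(X_{t_{i-1}})+U_i'(X_{t_{i-1}})(X_{\rho_i}-X_{t_{i-1}}).
\end{align*}
Insert these bounds and sum over $i$. \qed

\subsection{Stability of the construction}

\begin{lemma}\label{stab}
For each $N$, let $\mu_0^N\preceq\dots\preceq\mu_n^N$ be probability measures. Suppose that $\mu_i^N\to\mu_i$ in the Wasserstein distance of order one and that $\mu_i^N(J_i)\to\mu_i(J_i)$, for $0\le i\le n$. If $u^N\to u$ in $\mathcal U$, then the value of the flow \eqref{rec} for $(\mu^N,u^N)$ converges to its value for $(\mu,u)$.
\end{lemma}

\begin{proof}
Convergence of measures here means weak convergence together with convergence of first absolute moments. It implies pointwise convergence of the functions $c$. Since $J_i$ is open and the masses converge, the portmanteau theorem gives $\mu_i^N|_{J_i}\to\mu_i|_{J_i}$. In particular $\alpha_0^N\to\alpha_0$. The quantile functions converge in $L^1(0,1)$, so $\kappa_i^N\to\kappa_i$, and $q_i^N\to q_i$ uniformly.

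Suppose that $\alpha_{i-1}^N\to\alpha_{i-1}$. The functions $\ell_i^N$ are $1$-Lipschitz and lie between $0$ and $q_i^N$. They are therefore relatively compact for uniform convergence. Let $\ell$ be a limit point. A compact interval in $\{\ell>0\}$, or in $I_i\cap\{\ell<q_i\}$, lies in the corresponding set for all large $N$ in the subsequence. Hence $\ell$ satisfies \eqref{string}, and $\ell=\ell_i$ by uniqueness. It follows that $c_{\beta_i^N}\to c_{\beta_i}$, so $\beta_i^N\to\beta_i$ vaguely.

The measures $\alpha_i^N$ are dominated by the convergent measures $\mu_i^N|_{J_i}$. So they are relatively compact, and each limit point is carried by $J_i$. On the open set $J_i$ that limit point agrees with $\beta_i$. Thus $\alpha_i^N\to\alpha_i$, and induction on $i$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $B$ be the finite set consisting of $x_0$, the points $y_1,\dots,y_k$, and the finite endpoints of all $I_i$ and $J_i$. The following proposition is proved in Section~\ref{sec5}.

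\begin{proposition}\label{finite}
Let $G$ be a finite set with extreme points $\pm R$, and let $B\subset G\cap(-R,R)$. Let $\mu_0\preceq\dots\preceq\mu_n$ be probability measures on $G$. Suppose that all the masses $\mu_i(\{x\})$ and all the spreads $q_i(x)$ are positive for $x\in G\cap(-R,R)$. Then there is $u\in\mathcal U$ such that no flow has a larger value than the flow \eqref{rec}.
\end{proposition}

By Lemmas~\ref{lemflow} and~\ref{lemstring}, each $\alpha_n^u(f)$ is a model price. By Lemma~\ref{stab} it is continuous in $u$, so the maximum over $\mathcal U$ exists. Fix a calibrated model $X$. We must find $u$ with $\alpha_n^u(f)\ge\E[\xi]$.

\emph{Step 1: moving the model to a grid.} For large $N$, let $G_N=B\cup(N^{-1}\mathbb Z\cap[-N,N])$. Continue $X$ after $T$ as a Brownian motion. Let $\tau$ be the first time at which $|X|=N$, and put
\[
\tau_i=\tau\wedge\inf\{t\ge t_i:X_t\in G_N\}.
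\]
These are finite stopping times with $0=\tau_0\le\dots\le\tau_n$ and $X_{\tau_i}\in G_N$. By optional stopping,
\[
\E|X_{\tau_i}-X_{t_i}|\le N^{-1}+2\,\E\big[|X_{t_i}|;\,\tau\le t_i\big]\longrightarrow0.
\]

Let $E_N$ be the event that $\tau>T$ and that no $X_{t_i}$ lies at a distance in $(0,1/N]$ from a point of $B$. Then $\PP(E_N)\to1$. On $E_N$, either $\tau_i=t_i$, or the path stays during $[t_i,\tau_i]$ in a closed grid cell that contains no point of $B$. In both cases it neither enters nor leaves any $I_j$ or $J_j$ during $[t_i,\tau_i]$. So on $E_N$ the survival events are unchanged when the dates $t_i$ are replaced by the times $\tau_i$.

The first half of the proof of Lemma~\ref{lemflow} applies to the bounded martingale $X_{\cdot\wedge\tau}$ at the times $\tau_i$. It gives a flow for the laws of the $X_{\tau_i}$, and the value of this flow tends to $\E[\xi]$. Also $\PP(X_{\tau_i}\in J_i)\to\mu_i(J_i)$.

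\emph{Step 2: positivity.} Start a Markov chain from the uniform law on $G_N$, and let it be absorbed at $\pm N$. From any other point it stays put with probability $1/2$, and otherwise makes a fair step to one of the two neighbours. Its laws at steps $0,\dots,n$ satisfy the positivity conditions of Proposition~\ref{finite}. They admit a flow, by Lemma~\ref{lemstring}.

Mix these marginals and this flow, with weight $N^{-2}$, into those of Step~1. We obtain marginals $\mu^N$ that satisfy the hypotheses of both Proposition~\ref{finite} and Lemma~\ref{stab}. We also obtain a flow for $\mu^N$ whose value tends to $\E[\xi]$.

\emph{Step 3: passage to the limit.} Proposition~\ref{finite} gives $u^N\in\mathcal U$ whose flow for $\mu^N$ has at least that value. Along a subsequence $u^N\to u$, and Lemma~\ref{stab} gives $\alpha_n^u(f)\ge\E[\xi]$.

This proves the formula for $\overline P$. Replacing $f$ by $-f$ changes all the signs $\sigma_l$ and gives the formula for $\underline P$. Mixtures of the two extremal models give all intermediate prices. \qed

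\subsection{Proof of Theorem~\ref{hedge}}

Taking expectations in \eqref{ineq} gives $\overline P\le\Gamma(V,U)$.

For the converse, let $\mathcal K$ be the set of families $(\gamma_i,\ell_i)_{i\le n}$ in which $\gamma_i$ is a measure with $0\le\gamma_i\le\mu_i|_{I_i}$, and $\ell_i\in L^\infty(I_i)$ satisfies $0\le\ell_i\le q_i$. Give $d\gamma_i/d\mu_i$ and $\ell_i$ their weak$^*$ topologies. Then $\mathcal K$ is compact and convex. Let $\mathcal W$ be the vector space of families $(W_i)_{i\le n}$ of $C^2$ functions such that $W_i''$ has compact support and $W_i$ vanishes at the finite endpoints of $I_i$. Set
\[
L=W_1(x_0)+\sum_{i=1}^n\Big[\gamma_i(D_i-W_i)+\int_{I_i}\ell_iW_i''\,dx\Big].
\]
This function is affine on $\mathcal K$, affine on $\mathcal W$, and continuous on $\mathcal K$. For such a function, Fan's minimax theorem \cite{Fan} states that $\inf_{\mathcal W}\max_{\mathcal K}L=\max_{\mathcal K}\inf_{\mathcal W}L$.

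For fixed $W$, choose $V_i,U_i$ with $V_i''=(W_i'')^+\one_{I_i}$, $U_i''=(W_i'')^-\one_{I_i}$ and $V_i-U_i=W_i$ on $I_i$. Since $(\mu_i-\mu_{i-1})(V_i)=\int q_iV_i''\,dx$, we have $\max_{\mathcal K}L=\Gamma(V,U)$.

Now fix a point of $\mathcal K$, and put $\alpha_i=\gamma_i|_{J_i}$ for $i\ge1$. Then $\inf_{\mathcal W}L=-\infty$ unless
\[
\gamma_i(W_i)=\alpha_{i-1}(W_i)+\int_{I_i}\ell_iW_i''\,dx\qquad\text{for all $i$ and all }W\in\mathcal W,
\]
and in that case $\inf_{\mathcal W}L=\alpha_n(f)$.

Suppose that these identities hold. Test functions with compact support in $I_i$ give $\ell_i''=\gamma_i-\alpha_{i-1}$ on $I_i$. So $\ell_i$ has a continuous version, with limits at the finite endpoints. Test functions with nonzero slope at an endpoint show that these limits are zero. Extend $\ell_i$ by zero and put $\beta_i=\alpha_{i-1}+\ell_i''$. Since $\ell_i\ge0$, this is $\gamma_i$ plus nonnegative atoms at the endpoints. Since $\ell_i$ vanishes at $\pm\infty$, we have $c_{\beta_i}=c_{\alpha_{i-1}}+\ell_i$. Thus $(\beta_i)$ is a flow, and $\alpha_n(f)\le\overline P$ by Lemma~\ref{lemflow}. Hence $\inf\Gamma\le\overline P$. \qed

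\subsection{Proofs of the corollaries}

For Corollary~\ref{corcall}, suppose first that the strike lies in $I$. It divides the closure of $I$ into two intervals. On one of them $F$ vanishes, and on the other $F$ is concave. So Assumption~A holds with $k=1$. If the strike is not in $I$, then $F$ is concave on the closure of $I$ and $k=0$.

For Corollary~\ref{corfrechet}, interpolate $Y$ by a continuous martingale. The function $\one_{(-\infty,m_n)}$ is concave on $(-\infty,m_n]$ and convex on $[m_n,\infty)$, and \eqref{ki} gives the stated $k_i$. Every flow has $\beta_1=\mu_1$, so the first date needs no parameter. Finally, $\sum_{i=2}^n(2(n-i)+1)=(n-1)^2$.

For Corollary~\ref{corjump}, note that survival implies survival at the dates. The two are equivalent for a martingale that is constant between the dates. This gives the highest price. For the lowest price, let $\tau$ be the knock-out time of a c\`adl\`ag martingale $X$. Sample $X$ at the times $t_{i-1}\le(\tau\vee t_{i-1})\wedge t_i\le t_i$ and interpolate continuously. The result is a calibrated model with the same terminal value, and it is knocked out whenever $X$ is. So its price is no larger. \qed

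\section{The oscillation argument}\label{sec5}

This section proves Proposition~\ref{finite}. We identify a measure on $G$ with its masses. For a function $\varphi$ on $G$, let $\Delta\varphi(x)$ be the jump at $x$ of the slope of its linear interpolation. Functions that vanish at $\pm R$ are extended by zero. Then $\Delta q_i=\mu_i-\mu_{i-1}$.

The \emph{sites} of period $i$ are the consecutive grid points
\[
S_i=G\cap I_i\cap(-R,R).
\]
Every flow is carried by $G$. It satisfies $\ell_i=0$ on $G\setminus S_i$ and
\begin{equation}\label{dyn}
\beta_i=\alpha_{i-1}+\Delta\ell_i,\qquad \alpha_i=\beta_i\one_{J_i}\qquad\text{on }G.
\end{equation}
Also, for each $x\in S_i$, the point
\[
\pi_i(x)=\Big(\frac{\beta_i(x)}{\mu_i(x)},\ \frac{\ell_i(x)}{q_i(x)}\Big)
\]
lies in the unit square.

\subsection{Tilting the constraints}

For $\eta>0$, let $P_\eta$ be the rhombus with vertices
\[
(-\eta,-\eta),\qquad(0,1),\qquad(1+\eta,1+\eta),\qquad(1,0).
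\]
It contains the unit square. We call the first and third vertices its \emph{tips}. The two edges through $(0,1)$ form its \emph{upper side}, and the other two edges form its \emph{lower side}. All four edges have finite positive slope. Hence the outward normals have strict signs $(-,+)$ on the upper side and $(+,-)$ on the lower side.

We also perturb the payoff. By Assumption~A, $S_n$ splits into consecutive blocks numbered $0,\dots,k$, some possibly empty, with $\sigma_l\Delta F\ge0$ on block $l$. Here each point $y_l$ is put in block $l-1$ or block $l$ according to the sign of $\Delta F(y_l)$. Choose functions $g_i$ on $G$, vanishing off $S_i$, as follows:
\begin{itemize}
\item $\Delta g_n=\eta\sigma_l$ on block $l$;
\item for $i<n$, $\Delta g_i$ equals $\eta\sigma_0$ at the sites to the left of $J_i$, equals $\eta\sigma_k$ at the sites to its right, and equals $0$ at the sites in $J_i$.
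\end{itemize}
These are discrete Dirichlet problems, so the $g_i$ exist and are $O(\eta)$.

Consider the linear program
\begin{equation}\label{LP}
\text{maximize}\quad\beta_n(F+g_n)+\sum_{i<n}\beta_i\big(g_i\one_{G\setminus J_i}\big).
\end{equation}
The variables are real functions $\beta_i,\ell_i$ on $G$, with $\ell_i=0$ off $S_i$. The constraints are \eqref{dyn} and $\pi_i(x)\in P_\eta$ for $x\in S_i$. The feasible set is compact. It contains every flow, and flows exist by Lemma~\ref{lemstring}. Fix an optimal solution.

\begin{lemma}\label{tips}
No point $\pi_i(x)$ is a tip of $P_\eta$.
\end{lemma}

\begin{proof}
We argue by induction on $i$. For $x\in S_i$ we have
\begin{equation}\label{strict}
-\eta\mu_{i-1}(x)<\alpha_{i-1}(x)<(1+\eta)\mu_{i-1}(x).
\end{equation}
This is clear if $i=1$ or if $x\notin J_{i-1}$. Otherwise $x\in S_{i-1}$, and it follows from the induction hypothesis.

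The function $\ell_i+\eta q_i$ is nonnegative on $G$. If $\pi_i(x)=(-\eta,-\eta)$, it vanishes at $x$, so $\Delta(\ell_i+\eta q_i)(x)\ge0$. Then \eqref{dyn} and \eqref{strict} give
\[
0=(\beta_i+\eta\mu_i)(x)=(\alpha_{i-1}+\eta\mu_{i-1})(x)+\Delta(\ell_i+\eta q_i)(x)>0,
\]
a contradiction. The other tip is excluded in the same way, using the nonnegative function $(1+\eta)q_i-\ell_i$.
\end{proof}

\subsection{The multipliers}

By linear programming duality, the equations $\beta_i=\alpha_{i-1}+\Delta\ell_i$ have Lagrange multipliers $W_i:G\to\R$. In this section put
\[
D_n=F+g_n,\qquad D_i=W_{i+1}\one_{J_i}+g_i\one_{G\setminus J_i}\quad(i<n),\qquad Z_i=W_i-D_i.
\]
After summation by parts, the Lagrangian is
\[
\alpha_0(W_1)+\sum_{i=1}^n\Big[-\sum_{x\in G}Z_i(x)\beta_i(x)+\sum_{x\in S_i}\Delta W_i(x)\,\ell_i(x)\Big].
\]
Our solution maximizes it subject only to the conditions $\pi_i(x)\in P_\eta$. Off $S_i$ the variable $\beta_i(x)$ is free, so
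\begin{equation}\label{zero}
Z_i=0\quad\text{on }G\setminus S_i.
\end{equation}
In particular, $W_i=D_i=0$ at the finite endpoints of $I_i$.

For $x\in S_i$, the vector $(-\mu_i(x)Z_i(x),\,q_i(x)\Delta W_i(x))$ lies in the normal cone of $P_\eta$ at $\pi_i(x)$. By Lemma~\ref{tips}, exactly one of the following holds:
\begin{equation}\label{tri}
\begin{aligned}
&Z_i(x)>0,\quad\Delta W_i(x)>0,\quad\text{and $\pi_i(x)$ is on the upper side;}\\
&Z_i(x)<0,\quad\Delta W_i(x)<0,\quad\text{and $\pi_i(x)$ is on the lower side;}\\
&Z_i(x)=0\quad\text{and}\quad\Delta W_i(x)=0.
\end{aligned}
\end{equation}
So $Z_i$ and $\Delta W_i$ have the same sign and the same zeros on $S_i$. This is the purpose of the tilt.

\subsection{Counting changes of convexity}

Call a function $w$ on $S_i$ \emph{$j$-regular} if there are no sites $z_0<\dots<z_j$ in $S_i$ with
\begin{equation}\label{bad}
\sigma_l\,w(z_l)\le0\qquad\text{for all }l=0,\dots,j.
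\end{equation}
The inequalities are weak, so regularity limits the zeros of $w$ as well as its changes of sign.

\begin{lemma}\label{sturm}
If $\Delta D_i$ is $j$-regular on $S_i$, then so is $\Delta W_i$.
\end{lemma}

\begin{proof}
Suppose that $\Delta W_i$ is not $j$-regular. By \eqref{tri}, there are sites $z_0<\dots<z_j$ with $\sigma_lZ_i(z_l)\le0$ for all $l$. Among all such sequences, take one that minimizes $\sum_l\sigma_lZ_i(z_l)$.

We claim that $\sigma_lZ_i(x)\ge\sigma_lZ_i(z_l)$ for both grid neighbours $x$ of $z_l$. If $x\notin S_i$, then $Z_i(x)=0$ by \eqref{zero}. If $x=z_{l\pm1}$, then $\sigma_lZ_i(x)\ge0$ because the signs alternate. In the remaining case $x$ could replace $z_l$ in the sequence, and the claim follows from minimality.

Hence $\sigma_l\Delta Z_i(z_l)\ge0$. Also $\sigma_l\Delta W_i(z_l)\le0$ by \eqref{tri}. Since $D_i=W_i-Z_i$, we get $\sigma_l\Delta D_i(z_l)\le0$ for all $l$. So $\Delta D_i$ is not $j$-regular.
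\end{proof}

\begin{lemma}\label{count}
For every $i$, the function $\Delta W_i$ is $k_i$-regular on $S_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sturm} it suffices to prove the same for $\Delta D_i$. We use backward induction.

On block $l$ of $S_n$ we have $\sigma_l\Delta D_n>0$. If \eqref{bad} held for $\Delta D_n$ with $j=k$, the number of the block containing $z_l$ would be nondecreasing in $l$ and of parity opposite to $l$. It would then be at least $l+1$. For $l=k$ this is impossible.

Let $i<n$, and suppose that $\Delta W_{i+1}$ is $k_{i+1}$-regular. Assume first that $I_i=J_i=I_{i+1}$. Then $S_i=S_{i+1}$, and $D_i=W_{i+1}$ on $G\cap I_i$. Both functions vanish at the finite endpoints of $I_i$. So $\Delta D_i=\Delta W_{i+1}$ on $S_i$, and we are done.

In the other case, write $J_i=(a,b)$, and suppose that $z_0<\dots<z_{k_i}$ satisfy \eqref{bad} for $\Delta D_i$. At sites $x<a$ we have $\Delta D_i=\eta\sigma_0$, so $z_0\ge a$. At sites $x>b$ we have $\Delta D_i=\eta\sigma_k$. Since $k_i-k$ is even, $\sigma_{k_i}=\sigma_k$, and so $z_{k_i}\le b$.

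Delete the first two sites of the sequence if $a$ is finite, and the last two if $b$ is finite. By \eqref{ki}, exactly $k_{i+1}+1$ sites remain. Each of them lies in $J_i$ together with both of its neighbours. So it belongs to $S_{i+1}$, and $\Delta D_i=\Delta W_{i+1}$ there. An even number of initial sites was deleted, so the remaining sites satisfy \eqref{bad} for $\Delta W_{i+1}$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{finite}}

Fix $i$. Let $z_0$ be the first site with $\sigma_0\Delta W_i\le0$. Let $z_1$ be the first later site with $\sigma_1\Delta W_i\le0$, and continue in this way as long as possible. By Lemma~\ref{count} this produces at most $k_i$ sites, which we call \emph{cuts}.

Give each other site the sign $\sigma_l$, where $l$ is the number of cuts to its left. At such a site $\sigma_l\Delta W_i>0$. By \eqref{tri}, $\pi_i(x)$ is on the upper side of $P_\eta$ at the sites of sign $+1$. It is on the lower side at the sites of sign $-1$.

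Now let $\eta\downarrow0$ along a sequence for which the cuts are constant and the optimal solutions converge. The limit satisfies \eqref{dyn}, and all the points $\pi_i(x)$ lie in the unit square. Since every flow is feasible in \eqref{LP} and $g_i=O(\eta)$, the limiting number $\beta_n(F)$ is at least the value of every flow. Moreover, in the limit,
\begin{equation}\label{prio}
\begin{aligned}
&\beta_i(x)=0&&\text{or}\quad\ell_i(x)=q_i(x)&&\text{at sites of sign }+1,\\
&\beta_i(x)=\mu_i(x)&&\text{or}\quad\ell_i(x)=0&&\text{at sites of sign }-1.
\end{aligned}
\end{equation}

It remains to choose $u$. The cut $z_l$ is an atom of $\mu_i$, and so it occupies an interval of quantile levels. Exactly one of $\sigma_l,\sigma_{l+1}$ equals $-1$, and $0\le\beta_i(z_l)\le\mu_i(z_l)$. We can therefore place $u_{i,l+1}$ in that interval so that $\kappa_i^u(z_l)=\beta_i(z_l)$. Set any unused coordinates equal to $1$. Then $\kappa_i^u=0$ at the sites of sign $+1$, and $\kappa_i^u=\mu_i$ at the sites of sign $-1$.

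With this choice, \eqref{prio} gives \eqref{stringm} at every site. There is nothing more to check, because all the measures are carried by $G$, and every grid point of $\{\ell_i>0\}$ or of $I_i\cap\{\ell_i<q_i\}$ is a site. By induction on $i$ and the uniqueness in Lemma~\ref{lemstring}, the limit is the flow \eqref{rec} for this $u$. \qed

\section{The classical cases}\label{sec6}

Let $I_i=J_i=(-\infty,m)$ throughout this section.

\emph{The maximum maximum.} For $f=-1$ the function $F$ is convex on $(-\infty,m]$, so $k=0$ and $\kappa_i=0$. The string $c_{\beta_i}$ is then the convex envelope of $c_{\alpha_{i-1}}+q_i\one_{(-\infty,m)}$. The largest value of $\PP(X_T^*\ge m)$ is $1-\alpha_n(\R)$, and the choice $\kappa_i=\mu_i$ gives the smallest. These are the monotone cases, for which optimal embeddings are known to exist \cite{BCH}.

In Proposition~\ref{pathwise}, take $\zeta_1\le\dots\le\zeta_n<m$ and
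\[
V_i(x)=\frac{(x-\zeta_i)^+}{m-\zeta_i},\qquad U_i=1.
\]
Then every $\lambda_i$ vanishes. Adding $1$ to both sides of \eqref{ineq} gives the superhedge of \cite{HOST}.

\emph{One marginal.} Let $n=1$, let $\mu_1$ be atomless, and let $\kappa=\mu_1|_{(z,\infty)}$ with $z\le m$. Suppose that, for some $\zeta<z$, the restriction of $\mu_1$ to $E=(\zeta,z)\cup[m,\infty)$ has barycentre $m$. Then
\[
\mathsf T_1(\delta_{x_0},\kappa)=\mu_1|_{E^c}+\mu_1(E)\,\delta_m.
\]
Indeed, for this measure $\ell=q_1$ on $(-\infty,\zeta]$, while $\beta=\kappa$ on $(\zeta,m)$ and $\beta\ge\kappa$ on $(-\infty,m)$. The choice $z=m$ gives the split of $\mu_1$ made by the Az\'ema--Yor embedding. The choice $z=K$, when such a $\zeta$ exists, gives the up-and-out call the price $\int_{(K,m)}(x-K)\,d\mu_1$. This is clearly the largest possible; compare \cite{BHR2}.

\emph{What is not covered.} The argument uses the fact that a path has only two states, alive and knocked out. It does not treat double touch options or general functions of $(X_T,X_T^*)$. We do not claim that $u\mapsto\alpha_n^u(f)$ is concave, that the count \eqref{ki} is optimal for discrete monitoring, or that the infimum in Theorem~\ref{hedge} is attained.

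\appendix

\section{Proof of Lemma~\ref{lemflow}}

Take a calibrated model and put $\beta_i=\PP(A_{i-1},\,X_{\rho_i}\in\cdot)$. Then $\alpha_i=\PP(A_i,\,X_{t_i}\in\cdot)$, and $\beta_i\le\mu_i$ on $I_i$. Since $\rho_i=t_{i-1}$ off $A_{i-1}$,
\begin{align*}
\ell_i(x)&=\E\big[(X_{\rho_i}-x)^+-(X_{t_{i-1}}-x)^+\big],\\
q_i(x)-\ell_i(x)&=\E\big[(X_{t_i}-x)^+-(X_{\rho_i}-x)^+\big].
\end{align*}
Both are nonnegative by optional stopping and Jensen's inequality. If $x\notin I_i$, then $y\mapsto(y-x)^+$ is affine on the closure of $I_i$, so $\ell_i(x)=0$. This proves \eqref{flow}.

Conversely, take a flow. Suppose that $X$ has been built up to $t_{i-1}$, with $X_{t_{i-1}}\sim\mu_{i-1}$ and $\PP(A_{i-1},\,X_{t_{i-1}}\in\cdot)=\alpha_{i-1}$. Since $\ell_i$ is nonnegative and vanishes at $\pm\infty$, we have $\alpha_{i-1}\preceq\beta_i$. Since $\ell_i=0$ off $I_i$, the measure $\beta_i$ is carried by the closure of $I_i$.

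In the first half of the period, move the surviving paths from $\alpha_{i-1}$ to $\beta_i$ by a continuous martingale, and keep the other paths still. This martingale stays in the closure of $I_i$, and it is absorbed if it reaches an endpoint. So the paths that end in $I_i$ have never left $I_i$.

In the second half, keep those paths still. The remaining paths have the law
\[
\nu=\mu_{i-1}-\alpha_{i-1}+\beta_i|_{I_i^c}.
\]
The measure $\nu'=\mu_i-\beta_i|_{I_i}$ is nonnegative. Also $c_{\nu'}-c_\nu=q_i-\ell_i$ is nonnegative and vanishes at $\pm\infty$, so $\nu\preceq\nu'$. Move the remaining paths from $\nu$ to $\nu'$. Then $X_{t_i}\sim\mu_i$ and $\PP(A_{i-1},\,X_{\rho_i}\in\cdot)=\beta_i$. \qed

\section{Proof of Lemma~\ref{lemstring}}

\emph{Existence.} Minimize
\[
\frac12\int(\ell')^2\,dx+\int\ell\,d(\kappa-\alpha)
\]
over absolutely continuous $\ell$ with $0\le\ell\le q_i$ and $\ell=0$ off $I_i$. The function $\ell=0$ is admissible, and the second term is bounded. A minimizing sequence is therefore equicontinuous. It is dominated by $q_i$, so a subsequence converges uniformly. By lower semicontinuity the limit is a minimizer.

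The minimizer can be perturbed downwards by test functions supported in $\{\ell>0\}$. It can be perturbed upwards by test functions supported in $I_i\cap\{\ell<q_i\}$. Hence the distribution $\ell''+\alpha-\kappa=s''$ is nonnegative on the first set and nonpositive on the second. This is \eqref{string}.

\emph{Uniqueness.} Let $\ell$ and $\tilde\ell$ be two solutions. On $\{\ell>\tilde\ell\}$ we are in $I_i$, with $\ell>0$ and $\tilde\ell<q_i$. So $\ell-\tilde\ell$ is convex on each component of this set. It tends to zero at both ends of the component, whether they are finite or not. It is therefore nonpositive there, and the set is empty. The same holds with $\ell$ and $\tilde\ell$ exchanged.

\emph{The bounds on $\beta$.} These are inequalities of Lewy--Stampacchia type \cite{LS}. We use the following observation. Let $h$ be continuous on an open interval. Suppose that, at each point, $h$ is either locally convex or equal to some convex minorant of $h$. Then $h$ is convex. Otherwise, after subtracting an affine function, $h$ would have a maximum over some compact interval that exceeds its values at both ends. Neither alternative can hold at the leftmost maximizer.

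The function $h=c_\alpha+\ell$ equals $s+c_\kappa$, so it is locally convex on $\{\ell>0\}$. Elsewhere it equals its convex minorant $c_\alpha$. So $h$ is convex on $\R$. Since $h-c_\alpha$ vanishes at $\pm\infty$, we have $h=c_\beta$ for a measure $\beta$ with the mass and mean of $\alpha$.

Finally,
\[
c_{\mu_i}-h=c_{\mu_i-\kappa}-s=c_{\mu_{i-1}-\alpha}+(q_i-\ell).
\]
The first expression shows that this function is locally convex on $I_i\cap\{\ell<q_i\}$. The second shows that, elsewhere in $I_i$, it equals its convex minorant $c_{\mu_{i-1}-\alpha}$. So it is convex on $I_i$, which means that $\beta\le\mu_i$ on $I_i$. \qed

\end{document}
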